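# The Erdős–Faudree problem for clique factors and powers of Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $d$-regular graph on $N$ vertices with $d>(1-1/r)N$, and keep each vertex independently with probability $p$. For all fixed $r$ and $p$, and uniformly in $d$, we determine asymptotically the least possible probability that the sample spans the $(r-1)$th power of a Hamilton cycle. We do the same for $K_r$-factors. The answer has a phase transition in $p$. For $((r-1)n+1)$-regular graphs on $rn$ vertices and $p=1/2$, the optimal constants are $\omega_r$ and $\omega_r/r$, where $\omega_r$ is the solid angle of a regular simplex. For large $n$, every minimiser in this case has the form proposed by Draganić, Keevash and Müyesser.

## 1. Introduction

### Previous results

Erdős and Faudree asked whether a constant proportion of the vertex subsets of every $(n+1)$-regular graph on $2n$ vertices induce Hamiltonian graphs. Draganić, Keevash and Müyesser [1] proved this with the optimal constant $1/2$. They showed that for large $n$ every minimiser is $K_{n-1,n+1}$ with a 2-factor added to the larger side.

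They conjectured that every $((r-1)n+1)$-regular graph on $rn$ vertices has at least $c_r2^{rn}$ subsets spanning a $K_r$-factor, for some $c_r>0$. They suggested the value $1/r^2$. As extremal graphs they proposed slightly unbalanced complete $r$-partite graphs with a factor added to the largest part. Sun, Wei and Yang [2] proved the conjecture for large $n$ with $c_r=(40r^2)^{-r}$, and noted that $1/r^2$ is too large when $r\ge3$.

The optimal constant and the extremal graphs remained open for every $r\ge3$. Sun, Wei and Yang also asked for the answer for general degree and sampling probability. Hunter, Liu, Milojević and Sudakov [3] list the dependence on $p$ as open even for Hamilton cycles. Degrees below Dirac's threshold are treated in [4]. For squares and higher powers of Hamilton cycles, I know of no previous constant lower bound.

### New results

Fix $r\ge2$ and $p\in(0,1)$. Call $S\subseteq V(G)$ *cyclic* if $|S|>r$ and $G[S]$ contains the $(r-1)$th power of a Hamilton cycle. This means that $S$ has a cyclic order in which any two vertices at distance less than $r$ are adjacent. A cyclic set of size divisible by $r$ spans a $K_r$-factor.

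Let $S$ contain each vertex independently with probability $p$, and put
$$\operatorname{cyc}(G)=\mathbb P(S\text{ is cyclic}),\qquad \operatorname{fac}(G)=\mathbb P(G[S]\text{ has a }K_r\text{-factor}).$$

Let $Z_1,\dots,Z_r$ be independent standard normal variables with average $\bar Z$. Define
$$F(a_1,\dots,a_r)=\mathbb P(Z_i-\bar Z\le a_i\text{ for all }i),\qquad \omega_r=F(\infty,0,\dots,0).$$
Thus $\omega_r$ is the normalised solid angle at a vertex of the regular simplex with $r$ vertices. In particular $\omega_2=1/2$, $\omega_3=1/6$ and $\omega_4\approx0.0439$.

For $d$-regular graphs on $N$ vertices, write
$$t=rd-(r-1)N,\qquad D=N-d,\qquad \beta=t\sqrt{\frac{p}{(1-p)rN}},\qquad \lambda=\sqrt{\frac{pt}{(1-p)r(r-1)}}.$$
Then $N=rD+t$. We always assume that $Nd$ is even, $d<N$ and $t\ge1$. At $t=0$ both probabilities tend to zero for the Turán graph.

**Theorem 1.** *Let $\Psi=\min\{F(\infty,\beta,\dots,\beta),\,F(\lambda,\dots,\lambda)\}$. As $N\to\infty$, uniformly in $d$,*
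$$\min_G\operatorname{cyc}(G)=\Psi+o(1),\qquad \min_G\operatorname{fac}(G)=\Psi/r+o(1),$$
*where $G$ ranges over the $d$-regular graphs on $N$ vertices.*

Let $\mathcal G$ be the family of graphs obtained from the complete $r$-partite graph $K_{D+t,D,\dots,D}$ by adding a $t$-regular graph on the largest part.

**Theorem 2.** *Fix $r,p,t$ with $F(\lambda,\dots,\lambda)>\omega_r$. This holds whenever $pt/(1-p)\ge\frac23(r-1)$. For large $N$, every $d$-regular graph on $N$ vertices that minimises $\operatorname{cyc}$ or $\operatorname{fac}$ belongs to $\mathcal G$.*

Taking $t=r$ and $p=1/2$ gives the following.

**Corollary 3.** *Every $((r-1)n+1)$-regular graph on $rn$ vertices has at least $(\omega_r-o(1))2^{rn}$ subsets spanning the $(r-1)$th power of a Hamilton cycle, and at least $(\omega_r/r-o(1))2^{rn}$ subsets spanning a $K_r$-factor. Both constants are optimal, and for large $n$ all minimisers lie in $\mathcal G$.*

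So the optimal constant is $1/18$ for triangle factors and $1/6$ for squares of Hamilton cycles. The case $r=2$ recovers the main theorem of [1].

For Hamilton cycles in $(n+1)$-regular graphs on $2n$ vertices, Theorem 1 gives the limit
$$\min\Big\{\tfrac12,\ \operatorname{erf}\sqrt{p/(1-p)}\Big\},$$
with a transition at $p\approx0.185$. This answers the question in [3] for every fixed $p$.

We do not treat $p\to0$, and we do not decide which members of $\mathcal G$ are minimisers.

### Method and tools

The partition into sparse sets follows [2, 6]. For $r=2$, linear forests and the trade-off between vertex covers of order $\sqrt N$ appear in [1]. Our main new ingredients are a sharp fractional form of that trade-off (Lemma 7), a Gaussian inequality (Lemma 4), and an embedding lemma that corrects imbalances without loss (Lemma 6).

Besides standard probability estimates and the regularity lemma, we use these results.

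* **Komlós–Sárközy–Szemerédi [5].** For large $M$, every $M$-vertex graph of minimum degree at least $(1-1/r)M$ contains the $(r-1)$th power of a Hamilton cycle.
* **Gan–Han–Hu [6, Theorem 2.2].** Let $q\ge3$, $q\mid M$ and $1/M\ll\eta\ll\gamma\ll1/q$. An $M$-vertex graph has a $K_q$-factor if its minimum degree is at least $(1-1/q-\eta)M$ and every $M/q$ vertices span at least $\gamma M^2$ edges.
* **Erdős [7].** An $h$-uniform hypergraph of fixed positive density and large order contains a complete $h$-partite subhypergraph with parts of any prescribed size. We also use the usual supersaturated form.
* **Prékopa [8].** Marginals of log-concave functions are log-concave. In particular, $F$ is log-concave.
* **Efron [9].** If $y_1,\dots,y_k$ are independent with log-concave densities and $\Phi$ is nondecreasing in each coordinate, then $\mathbb E[\Phi(y)\mid\sum y_j=Y]$ is nondecreasing in $Y$.

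Every vertex counts as its own non-neighbour, so each vertex of $G$ has exactly $D$ non-neighbours. We write $x^\pm=\max(\pm x,0)$, and "whp" means with probability $1-o(1)$. From now on $n=N/r$, which need not be an integer.

## 2. The upper bounds

If $S$ is cyclic or spans a $K_r$-factor, then $|U\cap S|\le|S|/r$ for every independent set $U$.

In all our applications of the central limit theorem, $|S|\bmod r$ is asymptotically uniform and independent of the Gaussian limit. To see this, expose a fixed set of $\lfloor n^{1/4}\rfloor$ vertices last. This accounts for the factor $1/r$ throughout.

**First construction.** The family $\mathcal G$ is nonempty, since $t(D+t)\equiv Nd\pmod2$. Its members are $d$-regular and have $r-1$ disjoint independent sets of size $D=n-t/r$. The central limit theorem gives the upper bound $F(\infty,\beta,\dots,\beta)+o(1)$.

**Second construction.** As $F(\lambda,\dots,\lambda)\to1$ when $t\to\infty$, we may take $t$ fixed. Put
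$$x=\Big\lceil\sqrt{tD/(r(r-1))}\Big\rceil,\qquad w=rx+t.$$
We build the $(D-1)$-regular complement of $G$. Take $r$ disjoint cliques of order $D-x$ and a further set $C$ of $w$ vertices. Join each clique vertex to $x$ vertices of $C$, spreading these edges over $C$ as evenly as possible.

The degrees still required in $C$ differ by at most one and have even sum. Their average is
$$(tD+rx^2)/w-1\in[0,w-1].$$
Such a sequence is graphic, so we can complete the construction inside $C$.

Now $G$ has $r$ disjoint independent sets of size $D-x$. The central limit theorem gives the upper bound $F(\lambda,\dots,\lambda)+o(1)$.

## 3. A Gaussian inequality

Put $Q(a)=(\sum a_i)^2-\sum a_i^2$.

**Lemma 4.** *If $\lambda>0$, $a\in[0,\infty)^r$ and $Q(a)\ge r(r-1)\lambda^2$, then*
$$F(a)\ge\min\{\omega_r,F(\lambda,\dots,\lambda)\}.$$
*Moreover, $F(\lambda,\dots,\lambda)>\omega_r$ whenever $r\lambda^2\ge2/3$.*

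**Proof.** Write $k=r-1$, $L=\sum a_i$, $v=a-(L/r)\mathbf1$ and $h(L)=F((L/r)\mathbf 1)$. Let $\Delta$ be the standard simplex in $\mathbb R^r$.

The vector $(Z_i-\bar Z)_i$ is a standard Gaussian on the hyperplane $\sum z_i=0$, and $F(a)$ is the measure of the simplex $a-L\Delta$. Hence
$$F(a)=cL^k\,\mathbb E\,e^{-\|v-LU\|^2/2},\tag{1}$$
where $c=(2\pi)^{-k/2}\operatorname{vol}\Delta$ and $U$ is uniform on $\Delta-\mathbf1/r$. We have $\mathbb E\|U\|^2=k/(r(r+1))$.

Let $J(L)=F(L\mathbf e_1)$, so that $J(\infty)=\omega_r$. Parametrise the corresponding simplex by $\sum_{j\ge2}y_j(\mathbf e_1-\mathbf e_j)$, with $y_j\ge0$ and $Y=\sum y_j\le L$. This gives
$$J'(Y)=ckY^{k-1}\,\mathbb E\,e^{-\kappa Y^2/2},\tag{2}$$
where $\kappa=1+\|u\|^2\ge r/k$ and $u$ is uniform on the standard simplex in $\mathbb R^k$.

We use the variable
$$x=x(L)=\frac{r+2}{r(r+1)}L^2.$$

*Step 1: $h(L)>\omega_r$ when $x\ge2/3$.* Integrating (2) gives $\omega_r\le c(2k/r)^{k/2}\Gamma(k/2+1)$. Jensen's inequality in (1) gives $h(L)\ge cL^ke^{-kL^2/(2r(r+1))}$. As $h$ is increasing, it suffices to check at $x=2/3$ that
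$$xe^{-x/(r+2)}>\frac{2k(r+2)}{r^2(r+1)}\,\Gamma(k/2+1)^{2/k}.$$
The left side is at least $\frac23e^{-1/6}>\frac9{16}$. For $r=2$ the right side is $\pi/6<\frac9{16}$.

For $r\ge3$ use $\Gamma(z+1)\le((z+1)/2)^z$. This holds for $z=1$ and $z=3/2$, and passes from $z$ to $z+1$ because $(1+\frac1{z+1})^{z+1}\ge2$. It bounds the right side by $(r-1)(r+2)/(2r^2)\le\frac9{16}$.

This proves Step 1. Since $x(r\lambda)\ge r\lambda^2$, it also proves the last assertion of the lemma.

*Step 2: a minimal counterexample has a dominant coordinate.* Decreasing $\lambda$ if necessary, assume that $h(L_0)\le\omega_r$, where $L_0=r\lambda$. Then $x_0=x(L_0)<2/3<\log2$.

Suppose the lemma fails. By monotonicity, $F$ takes a value below $h(L_0)$ on the set
$$\{a\ge0:\ Q(a)=kL_0^2/r\}.$$
Since $\liminf F(a)\ge\omega_r$ as $\|a\|\to\infty$, the minimum on this set is attained. Let $a$ be a minimiser. The constraint says that $\|v\|^2=\frac kr(L^2-L_0^2)$, so $x\ge x_0$.

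By symmetry, $U$ has mean zero under the weight $e^{-L^2\|U\|^2/2}$. Jensen's inequality therefore gives $F(a)\ge e^{-\|v\|^2/2}h(L)$. Also, the convex function $z\mapsto\log\mathbb Ee^{-z\|U\|^2/2}$ has derivative at least $-\mathbb E\|U\|^2/2$ for $z\ge0$. Together these give
$$1>\frac{F(a)}{h(L_0)}\ge\left(\frac{xe^{-x}}{x_0e^{-x_0}}\right)^{k/2}.$$
The unimodal function $ze^{-z}$ takes equal values at $\log2$ and $2\log2$. Hence $x>2\log2>2x_0$, and so $2Q(a)<kL^2/r$.

Let $a_1$ be the largest coordinate and put $b=L-a_1$. Then $a_1L\ge L^2-Q(a)>L^2/2$, so $a_1>b$. Since $Q(a)\ge2a_1b$,
$$a_1-b\ge\sqrt{L^2-2Q(a)}>L/\sqrt r.\tag{3}$$

*Step 3: comparison with the cone.* By (1), $F$ is smooth near $a$. Lagrange multipliers give $\mu\ge0$ with $\partial_i\log F(a)=\mu(L-a_i)$ whenever $a_i>0$. By log-concavity,
$$\log J(L)\le\log F(a)+\mu\Big(b^2-\sum_{j\ge2}a_j(L-a_j)\Big)\le\log F(a)-(a_1-b)\,\partial_1\log F(a).\tag{4}$$

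Put $a'=(a_2,\dots,a_r)$. In the integral defining $F(a)$, substitute $z_j=a_j-y_j$ for $j\ge2$, so that $z_1=Y-b$. This gives $F(a)=\int_0^LJ'(Y)w(Y)\,dY$, where
$$w(Y)=e^{bY-(b^2+\|a'\|^2)/2}\ \mathbb E\Big[e^{\langle a',y\rangle}\,\Big|\,\sum y_j=Y\Big]$$
and the $y_j$ are independent half-normal variables. By Efron's theorem, $w$ is nondecreasing. Thus
$$\partial_1\log F(a)\ge J'(L)/J(L).\tag{5}$$

For $Y\ge L$, (2) gives $(\log J')'(Y)\le-\theta/L$, where
$$\theta=rL^2/k-k+1\ge(x-1)r+2\ge r/3+2>\sqrt r.$$
Integrating and using (3), we get
$$\omega_r-J(L)\le J'(L)L/\theta\le(a_1-b)J'(L).$$
Now (4) and (5) give
$$\log F(a)\ge\log J(L)+\frac{\omega_r-J(L)}{J(L)}\ge\log\omega_r.$$
This contradicts $F(a)<h(L_0)\le\omega_r$. ∎

## 4. A linking lemma

Fix $q\ge2$. A *frame* is an ordered $q$-clique. A *tight path* is a sequence of distinct vertices in which any $q$ consecutive vertices form a clique.

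A graph on $M$ vertices is *$(q,\gamma)$-dense* if every set of at least $(1/q-\gamma)M$ vertices spans at least $\gamma M^2$ edges. When $q=2$ we also require $e(U,U')\ge\gamma M^2$ for any two such sets, not necessarily disjoint. Here $e(U,U')$ counts ordered adjacent pairs.

**Lemma 5.** *Fix $q\ge2$ and $\gamma>0$. Let $H$ be a $(q,\gamma)$-dense graph on $M\to\infty$ vertices, with $q\mid M$ and $\delta(H)\ge(1-1/q-o(1))M$. Let $K_1,K_1',\dots,K_g,K_g'$ be disjoint frames, where $1\le g=o(M)$. Then $V(H)$ can be partitioned into tight paths $P_1,\dots,P_g$, each of order divisible by $q$, such that $P_i$ starts with $K_i$ and ends with $K_i'$.*

**Proof.** We use the absorbing method of Rödl, Ruciński and Szemerédi [10]. We may assume $\gamma\ll1/q$. Choose $\eta\ll\gamma$.

*Claim.* There is a constant $C$ with the following property. Any two disjoint frames $K,K'$ are joined by a tight path whose order is at most $C$ and divisible by $q$, and whose interior avoids any prescribed set $W$ of at most $\eta M/2$ vertices.

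Take a large constant $h$ and sample $h$ vertices outside $W\cup K\cup K'$. By concentration, with probability at least $1/2$ they are distinct and induce a graph $R$ such that:

* each vertex of $R\cup K\cup K'$ has at most $(1/q+\eta)h$ non-neighbours in $R$;
* the common neighbourhood in $R$ of any $q-1$ vertices of $R$ spans at least $\gamma h^2/2$ edges;
* if $q=2$, then $R$ is connected.

One labelled adjacency pattern, including adjacencies to $K\cup K'$, occurs for a positive fraction of the samples. By Erdős's theorem, $H$ contains this pattern with every vertex of $R$ replaced by $h^q$ copies outside $W$.

Extend $K$ forwards and $K'$ backwards greedily, each by a frame of $R$. It suffices to join these two frames by a sequence of frames of $R$, changing one coordinate at a time. Concatenating a shortest such sequence, and using a fresh copy at each occurrence of a vertex, gives the required path.

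Generate an equivalence relation on the $(q-1)$-cliques of $R$ by declaring two equivalent when their union is a clique. We show that there is only one class. For $q=2$ this is connectivity, so let $q\ge3$.

First consider two $(q-1)$-cliques $T+x$ and $T+y$. They are equivalent if $x$ and $y$ lie in one component of the common neighbourhood $N(T)$. Otherwise $N(T)$ splits into sets $X\ni x$ and $Y\ni y$ with no edges between them. Since $|N(T)|\ge(2/q-q\eta)h$, both sets have size $(1/q+O(\eta))h$. Each vertex of $X$ therefore has $O(\eta h)$ non-neighbours outside $Y$, and vice versa.

Choose $(q-1)$-cliques $K_X\subseteq X$ and $K_Y\subseteq Y$ containing $x$ and $y$ respectively. Their common neighbourhood contains all but $O(\eta h)$ vertices of $N(x)\cap N(y)$. It contains a $(q-1)$-clique $K^*$: choose $q-3$ vertices greedily, and then an edge using the second property of $R$. The chain $T+x,\ K_X,\ K^*,\ K_Y,\ T+y$ proves equivalence.

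Now use downward induction on $|T|$ to show that all $(q-1)$-cliques containing a given clique $T$ are equivalent. Suppose $|T|\le q-3$, and take two such cliques, containing $T+x$ and $T+y$. Choose a common neighbour $z$ of $T+x+y$, and extend $T+x+z$ and $T+y+z$ to $(q-1)$-cliques. The induction hypothesis for $T+x$, $T+z$ and $T+y$ completes the step.

It follows that any frame can be moved to some ordering of any given $q$-clique. That clique can be chosen inside a $K_{q+1}$, whose spare vertex lets us perform any transposition. This proves the Claim.

*Absorbers.* Use the Claim to build $P_2,\dots,P_g$, avoiding $K_1$ and $K_1'$. This uses $o(M)$ vertices.

Every neighbourhood $N(v)$ contains $\Omega(M^q)$ copies of $K_q$: choose $q-2$ vertices greedily and then an edge. By supersaturation it contains $\Omega(M^{2q})$ tight paths of order $2q$. The vertex $v$ can be inserted in the middle of any of these.

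Select each unused $2q$-tuple with probability $\theta M^{1-2q}$, for a small constant $\theta$. Discard intersecting tuples and those that are not tight paths. The expected number of intersecting pairs is $O(\theta^2M)$. So we can obtain at most $2\theta M$ disjoint tight paths such that each $N(v)$ contains at least $\rho M$ of them, for some constant $0<\rho<\eta/8$.

Join them by the Claim into one tight path of order at most $\eta M/8$. It can absorb any set of at most $\rho M$ further vertices without changing its end frames.

*Reservoir.* By the Claim, any two disjoint frames have $\Omega(M)$ short connections with disjoint unused interiors. Random selection gives a set of at most $\rho M/2$ unused vertices that contains $\Omega(M)$ of these interiors for every pair. Reserve this set.

*Covering.* Apply the regularity lemma to the remaining graph, with regularity parameter much smaller than $\rho$ and density threshold $\eta/4$. After discarding fewer than $q$ clusters, the reduced graph has order divisible by $q$. It has relative minimum degree at least $1-1/q-\eta$ and is $(q,\gamma/2)$-dense.

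It has a $K_q$-factor. For $q\ge3$ this is [6]. For $q=2$, suppose a maximum matching misses $x$ and $y$. Density gives a non-matching edge between the partners of $N(x)$ and the partners of $N(y)$, and hence an augmenting path.

In each regular $q$-tuple of this factor, greedily remove balanced complete $q$-partite graphs whose order tends to infinity slowly. This gives $o(M)$ tight paths covering all but $\rho M/2$ of the remaining vertices. Join $K_1$, these paths, the absorbing path and $K_1'$ through the reservoir, and absorb what is left. The order of the resulting path $P_1$ is automatically divisible by $q$. ∎

## 5. Structure and embedding

For the lower bounds it suffices to consider an arbitrary sequence of graphs $G$ with $N\to\infty$, passing to subsequences freely. If $t\ge N^{2/3}$, then whp $\delta(G[S])\ge(1-1/r)|S|$, and $S$ is cyclic by [5]. So assume $t<N^{2/3}$. Then $D=n-o(n)$.

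### The partition

Let $s$ be the largest number such that, along a subsequence, $G$ has disjoint sets $A_1^0,\dots,A_s^0$, each of size $n+o(n)$ and spanning $o(n^2)$ edges. Let $B^0$ be the set of remaining vertices, and put $q=r-s$.

As every vertex has $D$ non-neighbours, only $o(n^2)$ non-edges leave each $A_i^0$. If $q=1$, regularity would make $B^0$ another sparse set. So $q=0$ or $q\ge2$.

If $q\ge2$, maximality of $s$ gives two possibilities along a subsequence. Either $G[B^0]$ is $(q,\gamma)$-dense for a fixed $\gamma>0$, or $q=2$ and there are $X^0,Y^0\subseteq B^0$ of size at least $n-o(n)$ with $e(X^0,Y^0)=o(n^2)$. Call the latter the *split case*.

In the split case $|X^0\cap Y^0|=o(n)$. Otherwise some vertex of the intersection has $o(n)$ neighbours in the union. Then $|X^0\cup Y^0|\le n+o(n)$, and $X^0$ is another sparse set. We may therefore assume that $X^0$ and $Y^0$ partition $B^0$. Each then contains $o(n^2)$ non-edges.

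Choose $\varepsilon=\varepsilon(N)\to0$, and call a quantity *negligible* if it is $o(\varepsilon^Cn)$ for every fixed $C$. Let $\varepsilon$ tend to zero so slowly that $N^{2/3}$, the $o(n)$ errors above, and the $o(n^2)$ errors divided by $n$ are all negligible.

If $q\ge2$, let $B$ consist of the vertices with at most $\sqrt\varepsilon n$ non-neighbours outside $B^0$. If $q=0$, let $B=\emptyset$. Put every other vertex in a part $A_i$ for which it has the most non-neighbours in $A_i^0$. In the split case, divide $B$ into $X$ and $Y$ according to which of $X^0,Y^0$ contains more neighbours of the vertex. A negligible number of vertices change parts.

Call $v\in A_i$ *light* if it has at most $\varepsilon n$ neighbours in $A_i$, and *heavy* otherwise. Let $\Lambda_i$ be the set of light vertices of $A_i$. Counting non-neighbours gives the following.

* **(P1)** The number of heavy vertices is negligible. A light vertex has at most $2\varepsilon n$ non-neighbours outside its part. A vertex of $B$ has $o(n)$ non-neighbours outside $B$.
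* **(P2)** A vertex of $A_i$ has at least $(1/2-o(1))n$ neighbours in each other $A_j$. If $q=0$, it has at most $(1-1/r+o(1))n$ neighbours in $A_i$.
* **(P3)** In the split case, $G[X]$ and $G[Y]$ have minimum degree at least $(1/2-o(1))n$ and contain $o(\varepsilon n^2)$ non-edges. Each vertex outside $B$ has at least $\sqrt\varepsilon n/2$ neighbours in each of $X$ and $Y$.

In the split case, call an edge a *bridge* if it joins $X$ to $Y$ or lies inside some $A_i$. We claim that the maximum number of disjoint bridges tends to infinity.

Otherwise, along a subsequence, deleting $w=O(1)$ vertices destroys all bridges. What remains of each of the $r$ sets $A_1,\dots,A_s,X,Y$ has size at most $D$, and hence size $n-O(1)$. So the remaining graph has at least $(N-w)^2/r-O(1)=(N-2w)n-O(1)$ ordered non-adjacent pairs. By regularity this number is $(N-2w)D+O(1)$. This contradicts $n-D=t/r\ge1/r$.

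### Typical samples

Call $S$ *typical* if the following hold.

* We have $|U\cap S|=p|U|+O(N^{2/3})$ whenever $U$ is one of $A_i,\Lambda_i,B,X,Y$, or the intersection of one of these with a neighbourhood.
* If $q\ge2$ and we are not in the split case, then $G[B\cap S]$ is $(q,\gamma')$-dense, for a suitable fixed $\gamma'>0$.
* In the split case, $S$ contains two disjoint bridges.

The first condition fails with probability $e^{-\Omega(N^{1/3})}$, and the third holds whp by the claim above.

The second holds whp by the argument of [1, 2]. Take a weakly regular partition of $G[B]$ into boundedly many classes. Whp $S$ contains a $(p+o(1))$-fraction of each class. Any subsets of $B\cap S$ can then be enlarged within each class by a factor $(1+o(1))/p$. This multiplies edge counts by $p^{-2}$, up to an arbitrarily small multiple of $n^2$, so density is inherited from $G[B]$.

**Lemma 6.** *Let $S$ be typical, and put $m=\lfloor|S|/r\rfloor$ and $c_i=|\Lambda_i\cap S|-m$. Then $S$ is cyclic in each of the following cases.*

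**(a)** *$q=0$, and whenever $c_i>0$, the graph $G[\Lambda_i\cap S]$ has a matching with $2c_i$ edges or a linear forest with $2c_i+2r$ edges. If $r\nmid|S|$, then for one index with $c_i=1$ a single edge suffices.*

**(b)** *$q\ge2$, and each $G[\Lambda_i\cap S]$ has a matching with at least $2c_i+10$ edges.*

**Proof.** A *block* consists of $r$ consecutive positions, called slots $1,\dots,r$. Slot $i\le s$ is labelled $A_i$, and the other slots are labelled $B$. We alter a cyclic sequence of blocks until each label occurs as often as its part occurs in $S$.

Each alteration takes place in its own run of blocks, padded with two unaltered blocks at each end. We call such a run a *gadget*. There are two basic kinds.

*Insertion.* Put the two ends of an edge of $G[A_i\cap S]$ in a slot $i$ and in a new position immediately after it. This creates one extra $A_i$-position.

*Transfer from $i$ to $j$.* Consider the subsequence of positions in slots $i$ and $j$. Only consecutive terms of this subsequence are at distance less than $r$. Take a linear forest in $G[A_i\cap S]$ with $2c$ edges and nontrivial components $P_1,\dots,P_h$. Starting at a slot $i$, write along the subsequence
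$$P_1,\ *,\ P_2,\ *,\ \dots,\ P_h,\ *,$$
where $*$ is an empty position with the label of slot $j$. There are $2c+2h$ terms, so the original pattern resumes afterwards. The label $A_i$ gains exactly $c$ positions, and the label of slot $j$ loses $c$.

The total length of the gadgets below is negligible. Hence each heavy vertex in $S$ can be given two private light neighbours in its own part of $S$. We call the resulting two-edge path its *cherry*.

*Case (a).* Start with $m$ blocks. Create one *unit* for each heavy vertex in $S$, and $c_i^+$ units for each $\Lambda_i$. Create $c_j^-$ *vacancies* in each part $j$, and $|S|-rm$ extra vacancies. There are equally many units and vacancies, so pair them up. If the single-edge exception is used, pair that unit with an extra vacancy.

A heavy vertex of $A_i$ paired with a vacancy in part $j\ne i$ uses a transfer with its cherry. If $j=i$, simply place it in a slot $i$ in its own gadget. For an extra vacancy, use an insertion with one edge of its cherry.

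For all units of $\Lambda_i$ paired with vacancies in part $j$, use one transfer, with twice as many edges as units. For each unit of $\Lambda_i$ paired with an extra vacancy, use an insertion. For each $i$ this requires at most $2r$ disjoint forests with prescribed numbers of edges. Cutting these from a linear forest loses at most one edge each, and cutting them from a matching loses nothing. All label counts are now correct.

*Case (b).* Start with $m-1$ blocks. In the split case, first make two *crossing gadgets* from disjoint bridges, one from $X$ to $Y$ and one from $Y$ to $X$. We describe the first; the second is symmetric.

* If the bridge joins $X$ to $Y$, fill the $B$-positions of a run of unaltered blocks with a path that starts in $X$, crosses the bridge halfway, and ends in $Y$.
* If the bridge is $uv\subseteq A_i$, we may assume that at most one end is heavy, by replacing an end with a light neighbour of the other. Put $u$ in slot $i$ and $v$ in slot $r-1$ of one block, and relabel slot $i$ of the next block as $B$. Use $X$ for the $B$-positions before $v$, and $Y$ for those after $v$. These two groups are at distance $r$, and no label count changes.

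Next transfer every other heavy vertex to slot $r$, using its cherry. Each label $A_i$ is now short of at most $c_i+3$ positions. Make up any shortfall by transfers to slot $r$, each using two matching edges. There are enough edges, since the crossings meet at most four of them and the cherries can be chosen last.

Remove any surplus of $A_i$-positions by relabelling slots $i$ as $B$, one per gadget. Finally insert $|S|-r(m-1)\ge r$ new $B$-positions, one per gadget. All label counts are now correct, and every gadget has bounded length and contains at most one heavy vertex.

We next fill the empty $B$-positions of the gadgets. Suppose first that we are not in the split case. The unused common neighbourhood in $B\cap S$ of the vertices placed in a gadget contains $\Omega(n^q)$ copies of $K_q$. Indeed, by (P1) and density we can choose $q-2$ vertices greedily and then an edge. Similarly, the unused part of $B\cap S$ contains $\Omega(n^{q+1})$ copies of $K_{q+1}$.

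By Erdős's theorem we find large complete $q$-partite and $(q+1)$-partite graphs in these sets. The former fill the transfer gadgets, with one class for each $B$-slot and the class of slot $r$ used for the positions $*$. The latter fill the gadgets with one additional $B$-position.

In the split case, (P1) and (P3) give cliques of any fixed size in the relevant common neighbourhood, both in $X\cap S$ and in $Y\cap S$. Use these to fill the crossings, and fill all other gadgets from $X$. If an odd number of vertices of $Y\cap S$ remain unused, fill one gadget with an inserted $B$-position from $Y$ instead. Both sides now have an even number of unused vertices, because the remaining $B$-positions come in pairs.

Set aside the $B$-vertices of each gadget other than those in its first and last blocks. Apply Lemma 5 to the rest of $B\cap S$, linking the last frame of each gadget to the first frame of the next. In the split case, place the gadgets filled from $X$ and from $Y$ on opposite arcs between the crossings, and apply the lemma to each side separately. Distribute the unaltered blocks between the gadgets according to the lengths of the linking paths. This fills all $B$-positions.

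*Completion in both cases.* For $i=1,\dots,s$ in turn, match the unused vertices of $A_i\cap S$ to the empty $A_i$-positions. A vertex is allowed at a position if it is adjacent to all vertices already placed at distance less than $r$.

An empty $A_i$-position has no other $A_i$-position and at most one heavy vertex at such a distance. By (P1) and (P2), it allows at least $(1/2-o(1))pn$ vertices. Each unused vertex is light, so it is allowed at all but $o(n)$ positions. Hall's theorem gives a perfect matching. The resulting order shows that $S$ is cyclic. ∎

## 6. Proof of Theorem 1

Let $M_i$ be a maximum matching of $G[\Lambda_i]$, and put
$$\nu_i=|M_i|,\quad h_i=|A_i\setminus\Lambda_i|,\quad e_i=|\Lambda_i|-D,\quad t_i=e_i+h_i,\quad g_i=\nu_i+e_i^-.$$
Every vertex has at least $e_i$ neighbours in $\Lambda_i$ and at least $t_i$ neighbours in $A_i$. Also $e(G[\Lambda_i])\le2\varepsilon n\nu_i$. Summing degrees over $\Lambda_i$ gives
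$$e_i\le5\varepsilon\nu_i.\tag{6}$$
If $q=0$, the same count and (P2) give $t_i\le(1-\frac1{2r})h_i+5\varepsilon\nu_i$. Consequently
$$|e_i|,\ h_i,\ |t_i|=O(g_i)\qquad\text{when }q=0.\tag{7}$$

**Lemma 7.** *Suppose $q=0$. Let $y:V(G)\to[0,1]$ and $Y_i=\sum_{v\in A_i}y_v$. Then $\sum t_i=t$, and*
$$tD\le\Big(\sum_iY_i\Big)^2-\sum_i(Y_i-t_i)^2+2\sum_i\sum_{uv\in E(G[A_i])}(1-y_u-y_v)^+.$$

**Proof.** We have $\sum t_i=N-rD=t$. For $v\in A_i$, the number of its neighbours in $A_i$ minus the number of its non-neighbours outside $A_i$ equals $t_i$. Multiply by $1-2y_v$ and sum over $v$:
$$\sum_it_i(D+t_i-2Y_i)=2\sum_{\text{edges within parts}}(1-y_u-y_v)+2\sum_{\text{non-edges between parts}}(y_u+y_v-1).$$
Since $y_u+y_v-1\le y_uy_v$, the last term is at most $(\sum Y_i)^2-\sum Y_i^2$. Rearranging gives the result. ∎

Put $\sigma=\sqrt{p(1-p)n}$, and define $\zeta_i$ by
$$|\Lambda_i\cap S|-|S|/r=p(e_i-t/r)+\sigma\zeta_i.\tag{8}$$
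The vector $(\zeta_i)_{i\le s}$ converges in distribution to $(Z_i-\bar Z)_{i\le s}$. Note that $\beta=pt/(r\sigma)$.

Let $\mu_i\sim\operatorname{Bin}(\nu_i,p^2)$ count the edges of $M_i$ inside $S$. By (6) and Chernoff's bound, with probability $1-o(1/n)$,
$$\mu_i/2-pe_i\ge p^2g_i/4-n^{1/4}\quad\text{for all }i.$$
On this event,
$$\zeta_i\le\beta+\frac{p^2g_i}{4\sigma}-\frac{2n^{1/4}}\sigma\quad\Longrightarrow\quad\mu_i\ge2c_i+10.\tag{9}$$
After passing to a subsequence and relabelling, there are three cases.

**Case 1: $q\ge2$.** Here $s\le r-2$, so (9) and Lemma 6(b) give
$$\operatorname{cyc}(G)\ge F(\infty,\infty,\beta,\dots,\beta)-o(1).$$

**Case 2: $q=0$ and $g_1/\sqrt n\to\infty$.** Now (9) and Lemma 6(a) give
$$\operatorname{cyc}(G)\ge F\Big(\infty,\ \beta+\frac{p^2g_2}{4\sigma},\ \dots,\ \beta+\frac{p^2g_r}{4\sigma}\Big)-o(1).\tag{10}$$

**Case 3: $q=0$ and all $g_i=O(\sqrt n)$.** Let $\phi_i$ be the largest total weight of a fractional matching of $G[\Lambda_i]$ in which every edge has weight at most $n^{-1/4}$. Then $\phi_i\le2\nu_i=O(\sqrt n)$. By linear programming duality there is $y:\Lambda_i\to[0,1]$ with
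$$\sum_{v\in\Lambda_i}y_v+n^{-1/4}\sum_{uv\in E(G[\Lambda_i])}(1-y_u-y_v)^+=\phi_i.$$
Increase $y$ until its sum on $\Lambda_i$ equals $\phi_i$, and set $y=1$ on heavy vertices.

In Lemma 7 we then have $Y_i-t_i=\phi_i-e_i$, and the last term is $O(n^{3/4})$. By (7) the whole right side is $O(n)$, so $t$ is bounded. We may assume that $t$ is constant and that $(\phi_i-e_i)/\sqrt n\to\alpha_i$. By (6) and Lemma 7,
$$\alpha_i\ge0\qquad\text{and}\qquad Q(\alpha)\ge t.\tag{11}$$

We claim that whp $G[\Lambda_i\cap S]$ has a linear forest with $2p\phi_i-o(\sqrt n)$ edges. Fix an optimal fractional matching $f$. Colour the vertices independently and uniformly with $\ell=\lfloor\log n\rfloor$ colours, and let $S_j$ be the set of vertices of $\Lambda_i\cap S$ with colour $j$.

At each vertex $v$ we have $\sum_{e\ni v}f_e^2\le n^{-1/4}$. By Hoeffding's inequality, whp every vertex sends weight at most $(1+o(1))p/\ell$ to each $S_j$.

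The total weight of the edges between consecutive sets $S_j,S_{j+1}$, over $1\le j<\ell$, has mean $2p^2\phi_i(\ell-1)/\ell^2$. Its variance is at most $\sum_v(\sum_{e\ni v}f_e)^2\le2\phi_i$. So whp it is within $n^{1/3}$ of its mean.

Rescale $f$ by $(1-o(1))\ell/p$ on each bipartite graph $G[S_j,S_{j+1}]$. Integrality of bipartite matchings gives matchings in these graphs with at least $2p\phi_i-o(\sqrt n)$ edges in total. Their union is a linear forest, which proves the claim.

By (8) and Lemma 6(a), outside an event of probability $o(1)$, the set $S$ is cyclic whenever $\zeta_i\le\alpha_i\sqrt{p/(1-p)}-o(1)$ for all $i$. Hence
$$\operatorname{cyc}(G)\ge F(a)-o(1),\qquad\text{where }a=\alpha\sqrt{p/(1-p)}.$$
By (11), $Q(a)\ge r(r-1)\lambda^2$. Lemma 4 gives $F(a)\ge\min\{\omega_r,F(\lambda,\dots,\lambda)\}$. This equals $\Psi+o(1)$, because $\beta\to0$.

In all three cases $\operatorname{cyc}(G)\ge\Psi-o(1)$. Adding the condition $r\mid|S|$ gives each of these bounds for $r\operatorname{fac}(G)$ as well. Together with Section 2, this proves Theorem 1. ∎

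## 7. Proof of Theorem 2

The stated sufficient condition follows from the last assertion of Lemma 4.

Take disjoint sets $U_2,\dots,U_r$, each of $D$ vertices. Let $\mathcal E$ be the event that $|U_j\cap S|\le|S|/r$ for all $j\ge2$. For the factor problem, also require $r\mid|S|$. The probability $P_N=\mathbb P(\mathcal E)$ does not depend on the choice of the sets. It tends to $\omega_r$ or $\omega_r/r$, respectively.

Every member of $\mathcal G$ has success probability at most $P_N$. It therefore suffices to rule out a sequence of graphs $G\notin\mathcal G$ with success probability at most $P_N$.

**Reduction.** Case 1 of Section 6 gives a bound strictly above $\omega_r$. So does Case 3. Indeed, as $F(\lambda,\dots,\lambda)>\omega_r$, Lemma 4 gives $F(a)>F(\theta a)\ge\omega_r$ for some $\theta<1$. We are therefore in Case 2, and (10) forces
$$g:=g_2+\dots+g_r=o(\sqrt n).$$
If $g=0$, then by (6) each $\Lambda_j$ with $j\ge2$ is an independent set of size $D$. Such a set is joined to all other vertices, so $G\in\mathcal G$. Hence $g\ge1$.

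We show that the first part costs $o(g/\sqrt n)$ in probability, while the other parts gain $\Omega(g/\sqrt n)$.

**The first part.** Apply Lemma 7 with $y$ the indicator of the heavy vertices and the vertices of the matchings $M_i$. The last term vanishes. By (7),
$$Y_1=O(g_1),\qquad \sum_{j\ge2}Y_j=O(g),\qquad t_1=t-\sum_{j\ge2}t_j=O(g).$$
Thus $tD\le(\sum Y_i)^2-(Y_1-t_1)^2=O(gg_1)$, and so $g_1=\Omega(n/g)$.

By (9) and Hoeffding's inequality, the probability that $S$ is not typical or that $\mu_1<2c_1+10$ is at most
$$o(1/n)+e^{-\Omega(n/g^2)}=o(g/\sqrt n).\tag{12}$$

**The other parts.** Choose the sets $U_j$ by deleting vertices from $\Lambda_j$ or padding it with vertices of $\Lambda_1$. For $j\ge2$ put
$$\xi_j=|U_j\cap S|-m,\qquad \delta_j=\lfloor\mu_j/2\rfloor+|U_j\cap S|-|\Lambda_j\cap S|.$$
The event $\mathcal E$ requires $\xi_j\le0$. Part $j$ satisfies the condition of Lemma 6(a) whenever $\xi_j\le\delta_j$.

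The variables $\delta_j$ depend only on $S\cap T$, where
$$T=\bigcup_{j\ge2}\big(V(M_j)\cup(U_j\triangle\Lambda_j)\big).$$
We have $|\delta_j|\le|T|=O(g)$. Condition on any value of $S\cap T$. Uniformly over integers $x$ with $|x|\le|T|$ and over residues $c$,
$$\mathbb P(\xi_j=x)=O(n^{-1/2}),\tag{13}$$
$$\mathbb P\big(\xi_j=x,\ \ \xi_i\le-\sqrt n\text{ for all }i\notin\{1,j\},\ \ |S|\equiv c\ (\mathrm{mod}\ r)\big)=\Omega(n^{-1/2}).\tag{14}$$

To see this, note that the counts of $S$ in $U_2,\dots,U_r$ and in the rest of the graph are independent binomials with $n+o(\sqrt n)$ trials, shifted by $o(\sqrt n)$. Given the first $r-1$ counts, only $r$ values of the last give $\xi_j=x$. This proves (13). The event in (14) contains $\Omega(n^{(r-1)/2})$ count vectors within $O(\sqrt n)$ of the mean. Each has probability $\Omega(n^{-r/2})$, which proves (14).

The events in (14) with $1\le x\le\delta_j$ are disjoint as $j$ and $x$ vary. They lie outside $\mathcal E$ and imply $\xi_i\le\delta_i$ for all $i\ge2$. Conversely, an outcome in $\mathcal E$ violates one of these inequalities only if $\delta_j<\xi_j\le0$ for some $j$. Together with (12), this shows that the success probability is at least
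$$P_N+\frac{1}{\sqrt n}\Big(c'\sum_{j\ge2}\mathbb E\delta_j^+-C'\sum_{j\ge2}\mathbb E\delta_j^--o(g)\Big)\tag{15}$$
for constants $c',C'>0$.

By (6), $\delta_j^-\le e_j^+=o(g)$. Also
$$\mathbb E\delta_j\ge p^4\lfloor\nu_j/2\rfloor-pe_j.$$
By (6) again, this is at least a positive constant times $g_j$, unless $\nu_j=1$ and $e_j=0$. So (15) exceeds $P_N$ unless $e_j=0$ and $\nu_j\le1$ for every $j\ge2$.

**The remaining case.** Here $g<r$, all $\delta_j$ vanish, and some $M_j$ with $j\ge2$ is a single edge $uv$. Consider the event that $u,v\in S$, that $\xi_j=1$, and that $\xi_i\le0$ for all $i\notin\{1,j\}$. Require in addition that $|S|\equiv1\pmod r$ for the cyclic problem, or that $r\mid|S|$ for the factor problem. This event is disjoint from $\mathcal E$, and by (14) it has probability $\Omega(n^{-1/2})$.

Outside the event in (12), it implies success. For the cyclic problem, this is the single-edge clause of Lemma 6(a). For the factor problem, delete a $K_r$ consisting of $u$, $v$ and one vertex from each $\Lambda_i\cap S$ with $i\notin\{1,j\}$; such a clique exists by (P1). The deletion makes $c_j=0$, increases $c_1$ by one, and leaves the other $c_i$ unchanged. So Lemma 6(a) applies to the rest of $S$.

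The success probability is therefore at least $P_N+\Omega(n^{-1/2})$. This contradiction proves Theorem 2. ∎
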